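\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\aweb}{\alpha_{\mathrm{web}}}
\newcommand{\aalg}{\alpha_{\mathrm{ALG}}}

\title{Connectivity and the algorithmic threshold\\ in the symmetric binary perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all solutions of the binary perceptron are isolated, and yet efficient
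algorithms find solutions. The explanation proposed in statistical physics is
that algorithms reach a rare connected cluster which stretches across the
hypercube. Abbe, Li and Sly \cite{ALS22} constructed such a cluster, the
\emph{wide web}, at very low density. They asked at which density it
disappears, and whether efficient algorithms stop at the same point. We show
that for the symmetric binary perceptron with Gaussian disorder and small
margin $\kappa$, the web threshold and the threshold of Lipschitz algorithms
are both $(1+o(1))\kappa^2\log(1/\kappa)/\beta_\star$, where $\beta_\star$ is
the value of a one-dimensional stochastic control problem. Below this density,
a polynomial-time algorithm finds a solution that is joined to its antipode by
single flips. Above it, every cluster has diameter $O(\kappa^2n)$ and
Lipschitz algorithms fail. The main step shows that one long path of solutions,
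of any shape, already forces the control problem to be feasible. In the other
direction, we prove at every margin that a Lipschitz algorithm yields a wide
web.
\end{abstract}

\section{Introduction}

A central question about random constraint satisfaction problems is which
property of the solution set decides whether a solution can be found
efficiently. The binary perceptron, in which one looks for a vertex of
$\{-1,+1\}^n$ satisfying $m$ random linear constraints, shows that the answer
cannot be read off from typical solutions. As predicted in \cite{KM89,HK14},
a typical solution is at linear distance from all the others at every positive
density. This was proved for the symmetric model in \cite{PX24,ALS21}, and
recently for general activations and disorder by Gong and Li \cite{GL26}.
Still, polynomial-time algorithms succeed at positive density
\cite{KR98,BS20,ALS22}. What they find is atypical, since stable and online
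algorithms cannot reliably locate isolated solutions \cite{GHLS26,LS26}.

Baldassi et al.\ \cite{BILSZ15,BBCILSZ16} proposed that algorithms are drawn
to rare connected regions of solutions, and that they fail when these regions
break apart. Abbe, Li and Sly \cite{ALS22} proved that at low density there is
a cluster of nearly maximal diameter, which they named the wide web. Their
Question~1 asks for the threshold of the wide web, and whether it coincides
with the threshold of efficient algorithms. The question is raised again in
\cite{GL26}, as the issue that strong freezing leaves open. Here we determine
both thresholds for the symmetric model in the limit of small margin, with the
sharp constant, and we find that they agree.

\subsection{Perceptron models}

Fix $\alpha,\kappa>0$, let $m=\lfloor\alpha n\rfloor$, and let
$G\in\RR^{m\times n}$ have independent standard Gaussian entries. The
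\emph{symmetric binary perceptron} \cite{APZ19} with density $\alpha$ and
margin $\kappa$ has solution set
\[
 S(G)=\bigl\{\sigma\in\Sigma_n:\ |G\sigma|_\infty\le\kappa\sqrt n\bigr\},
 \qquad\Sigma_n=\{-1,+1\}^n .
\]
We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the Euclidean,
$\ell^1$ and $\ell^\infty$ norms. ``With high probability'' refers to
$n\to\infty$ with $\alpha$ and $\kappa$ fixed. For small $\kappa$, solutions
exist up to a density of order $1/\log(1/\kappa)$ \cite{APZ19,PX24,ALS21},
whereas the online algorithm of \cite{BS20} reaches only the order $\kappa^2$.

Following \cite{HS25,HSS26}, we measure the reach of algorithms through the
class of Lipschitz maps, which contains approximate message passing and
gradient methods run for a bounded time. The pair $(\alpha,\kappa)$ is
\emph{Lipschitz solvable} if for every $\varepsilon>0$ there are a constant
$C$ and maps $\cA_n:\RR^{m\times n}\to[-1,1]^n$, which are $C$-Lipschitz from
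the Frobenius norm to the Euclidean norm, such that with high probability
$x=\cA_n(G)$ satisfies
\begin{equation}\label{eq:lip}
 \sum_{i=1}^n(1-x_i^2)\le\varepsilon n,\qquad
 \sum_{a=1}^m\Bigl(\frac{|(Gx)_a|}{\sqrt n}-\kappa\Bigr)_+^2\le\varepsilon n .
\end{equation}
Allowing an independent random seed changes nothing, because the seed can be
fixed. Let $\aalg(\kappa)$ be the supremum of the $\alpha$ for which
$(\alpha,\kappa)$ is Lipschitz solvable.

\subsection{The wide web}

Two solutions are adjacent if they differ in one coordinate, and a
\emph{cluster} is a connected component of $S(G)$. Diameters are measured in
the Hamming distance $d_H$. Let $\aweb(\kappa)$ be the supremum of the
$\alpha$ for which, with high probability, some cluster has diameter $n$. The
construction of \cite{ALS22} gives such a cluster at densities of order
$\kappa^{10}$.

The constant in our result comes from steering a Brownian particle into an
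interval. Let $B$ be a standard Brownian motion. A \emph{control} is a process
$b$ that is progressively measurable for the filtration of $B$, and we put
$X^b_t=B_t+\int_0^tb_s\,ds$. Call $\beta>0$ \emph{admissible} if for all
$R,\eta>0$ some control satisfies
\begin{equation}\label{eq:adm}
 \sup_{0\le t\le R}\EE b_t^2\le\beta
 \qquad\text{and}\qquad\PP\bigl(|X_R^b|>1+\eta\bigr)\le\eta .
\end{equation}
Let $\beta_\star$ be the infimum of the admissible values. Lemma~\ref{lem:bounds}
shows that $3/4<\beta_\star\le\pi^2/4$.

\begin{theorem}\label{thm:main}
For every $c>0$ with $c\ne1/\beta_\star$ there is $\kappa_0>0$ such that the
following holds for $0<\kappa\le\kappa_0$.
\begin{enumerate}
\item[(i)] Let $c<1/\beta_\star$ and $\alpha\le c\kappa^2\log(1/\kappa)$. Then
$(\alpha,\kappa)$ is Lipschitz solvable. Moreover, a randomized
polynomial-time algorithm finds, with high probability, a solution $\sigma$
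whose cluster contains $-\sigma$.
\item[(ii)] Let $c>1/\beta_\star$ and $\alpha\ge c\kappa^2\log(1/\kappa)$. Then
$(\alpha,\kappa)$ is not Lipschitz solvable. Moreover, there are
$\delta,D>0$, depending only on $c$, such that with high probability every
sequence of solutions $\sigma^0,\dots,\sigma^t$ whose consecutive terms are
within distance $\delta\kappa^2n$ satisfies
$d_H(\sigma^0,\sigma^t)\le D\kappa^2n$.
\end{enumerate}
In particular, as $\kappa\to0$,
\[
 \aweb(\kappa)\sim\aalg(\kappa)\sim\frac{\kappa^2\log(1/\kappa)}{\beta_\star}.
\]
\end{theorem}

Thus, at small margin, connectivity alone implies tractability. If a path of
solutions crosses the hypercube with probability bounded away from zero, then
a polynomial-time algorithm succeeds at a density that is smaller by a factor
$1-o(1)$. The path may have exponential length, and nobody needs to be able to
find it.

The theorem also shows that the asymptotic threshold does not depend on what
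is meant by ``wide''. The largest diameter of a cluster falls from $n$ to
$O(\kappa^2n)$ inside a window of densities of relative width $o(1)$. This is
an asymptotic form of the discontinuity that is asked about in
\cite[Question~3]{ALS22}.

One half of the comparison needs no assumption on the margin.

\begin{theorem}\label{thm:web}
Suppose that $(\alpha',\kappa')$ is Lipschitz solvable, and let
$\alpha<\alpha'$ and $\kappa>\kappa'$. Then, at density $\alpha$ and margin
$\kappa$, with high probability some cluster contains a solution $\sigma$
together with $-\sigma$.
\end{theorem}

We do not prove that the two thresholds are equal at a fixed $\kappa$, and we
do not treat the asymmetric model or the $\pm1$ entries used in \cite{ALS22}.
As in all known sharp results of this kind, the hardness statement concerns a
class of algorithms and not all of polynomial time.

\subsection{Outline of the proof}

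Throughout the paper we use the notation
\begin{equation}\label{eq:units}
 N=\frac{\kappa^2n}4,\qquad L=\log\frac nN=\log\frac4{\kappa^2},\qquad
 z(x)=\frac{Gx}{\kappa\sqrt n}=\frac{Gx}{2\sqrt N}.
\end{equation}
A vertex $\sigma$ is a solution if and only if $z(\sigma)\in[-1,1]^m$. For
$u,v\in\RR^m$ we write $\avg(v)$ for the mean of the entries,
$\ip uv=u\cdot v/m$ and $\norm v^2=\ip vv$. Scalar functions act on vectors
entrywise, and $G_i$ is the $i$th column of $G$.

Flipping $\tau N$ given coordinates adds Gaussian noise of variance $\tau$ to
each entry of $z$. There are about $e^{\tau NL}$ ways to choose these
coordinates, and the probability that the noise has a drift $\tau b$, with
$b\in\RR^m$, is about $e^{-m\tau\norm b^2/2}$. So one can afford any drift with
\[
 \norm b^2\le\beta,\qquad\beta=\frac{2NL}m\approx\frac{\kappa^2\log(1/\kappa)}\alpha .
\]
An algorithm obtains this drift by flipping the columns most correlated with
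$b$. Each row then follows a controlled Brownian motion, which explains why
algorithms succeed when $\beta>\beta_\star$ (Section~\ref{sec:alg}).

The difficulty is to show that a path can do no better. A path is not built
causally, so it may save entropy in one place and spend it in another. It may
also flip many coordinates only to restore them later, and reuse them any
number of times. A first moment bound over paths of a fixed shape therefore
does not suffice.

We give each flip a \emph{score}, which measures by how much its drift exceeds
the affordable one. Let $\beta<\beta_\star$. Convex duality for \eqref{eq:adm}
shows that, in whatever order one lists the flips leading to a distant
solution, some final segment of the list has positive score. We then walk
along the path and maintain a \emph{ledger}, a list of distinct columns that
contains nearly all the currently flipped ones. When too many flipped columns
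are missing, we order the flipped columns as in the ledger, find a final
segment with positive score, and overwrite the end of the ledger with it. The
partial sums of the scores in the ledger then never fall below a fixed level.
On the other hand, a first moment bound shows that all such ledgers are short,
so the path cannot travel far. This bound must hold for every starting point,
but the starting point enters only through its margin vector in $[-1,1]^m$.
It therefore costs entropy of order $m$ rather than $n$.

For Theorem~\ref{thm:web}, we negate the rows of $G$ a few at a time and then
do the same with the columns. Every intermediate matrix defines the same
problem up to a relabeling of the hypercube, so the algorithm returns a slowly
moving sequence of approximate solutions for $G$. At the end the matrix is
again $G$, while the relabeling is $\sigma\mapsto-\sigma$.

\subsection{Discussion and related work}

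\paragraph{Connected solutions in statistical physics.}
The rare regions of \cite{BILSZ15,BBCILSZ16} were first studied through their
local entropy. For the symmetric model at small density, Barbier, El Alaoui,
Krzakala and Zdeborov\'a \cite{BAKZ24} located the local entropy transitions
at densities of order $\kappa^2\log(1/\kappa)$. Barbier
\cite{Bar24,Bar25,Bar26} has analyzed ensembles of connected solutions by
physics methods, and argues that paths of solutions govern the algorithmic
transition. Theorem~\ref{thm:main} proves a statement of this kind, in which
the paths are arbitrary.

\paragraph{Overlap gaps and algorithms.}
Gamarnik, K{\i}z{\i}lda\u{g}, Perkins and Xu \cite{GKPX22} ruled out stable
algorithms above a constant multiple of $\kappa^2\log(1/\kappa)$, and online
algorithms stop at the order $\kappa^2$ \cite{GKPX23}. The closest earlier
work is that of Huang, Sellke and Sun \cite{HSS26}. They characterize the
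power of Lipschitz algorithms at each fixed density by a stochastic control
problem, and they identify the relevant rare structures as densely branching
ultrametric trees. They also announce a companion paper on the asymptotics of
their threshold in the symmetric model, which we have not seen. We expect that
the asymptotics of $\aalg$ can be derived from their formula. The new point
here is that a single path, with no branching at all, has the same threshold.
Our proofs do not use their results.

Several ingredients have precedents. A logarithmic gain for the Euclidean norm
of a random signed sum was obtained by K{\i}z{\i}lda\u{g} and Li \cite{KL26}.
Constraints on final time intervals, like those in Lemma~\ref{lem:dual}, appear
in the work of Zhang and Sun \cite{ZS26} on the asymmetric model. The dual
equation \eqref{eq:pde} is of Parisi type, and its control representation is
as in \cite{AC15}. The rounding in Section~\ref{sec:round} is standard; compare
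\cite{LM15,DS25} and \cite[Section~3]{ZS26}. The ledger argument was suggested
by the monotonicity theorem of Bienstock and Seymour for graph searching
\cite{BiS91}.

\section{The control problem and its dual}\label{sec:control}

We write $\norm\cdot_2$ for the $L^2$ norm of a random variable.

\begin{lemma}\label{lem:bounds}
We have $3/4<\beta_\star\le\pi^2/4$.
\end{lemma}

\begin{proof}
The diffusion $dY_t=-\frac\pi2\tan(\frac\pi2Y_t)\,dt+dB_t$ stays in $(-1,1)$
and has invariant density $\cos^2(\pi y/2)$. Start it from this density,
independently of $B$. Its drift then has mean square $\pi^2/4$ at all times.
Let $b_t$ be the average of this drift over $Y_0$. Then $\EE b_t^2\le\pi^2/4$
and $X_R^b=\EE[Y_R\mid B]\in[-1,1]$, which gives the upper bound.

If $\sup_t\EE b_t^2\le\beta$, then by Girsanov's theorem the law of $X_1^b$
has relative entropy at most $\beta/2$ with respect to $\mathcal N(0,1)$.
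Letting $\eta\to0$ in \eqref{eq:adm} shows that every admissible $\beta$ is at
least $-2\log\PP(|\mathcal N(0,1)|\le1)>3/4$.
\end{proof}

Above $\beta_\star$ we need a control in discrete time.

\begin{lemma}\label{lem:discrete}
Let $\beta>\beta_\star$ and $R,\eta>0$. There are $k\in\mathbb N$ and bounded
Lipschitz functions $F_j:\RR^{j-1}\to\RR$, $1\le j\le k$, with the following
property. If $\tau=R/k$, the variables $Y_1,\dots,Y_k$ are independent with
law $\mathcal N(0,\tau)$, and $F_j=F_j(Y_1,\dots,Y_{j-1})$, then
\[
 \norm{F_j}_2<\tau\sqrt\beta\quad\text{for all }j,\qquad
 \Bigl\|\Bigl(\Bigl|\sum_j(Y_j+F_j)\Bigr|-1\Bigr)_+\Bigr\|_2<\eta .
\]
\end{lemma}

\begin{proof}
Take an admissible $\beta_1<\beta$, and a control that satisfies
\eqref{eq:adm} with $\beta_1$ and a tolerance $\eta_1$. We first make the
error small in $L^2$. Let $X^*=\sup_{t\le R}|X^b_t|$. Then
$\sum_{\ell\ge1}4^\ell\PP(X^*\ge2^\ell)\le2\EE(X^*)^2\le C$, where $C$ depends
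only on $R$ and $\beta$. So for any integer $K$ there is $\ell\le K$ with
$4^\ell\PP(X^*\ge2^\ell)\le C/K$. Switch the control off when $|X^b|$ reaches
$2^\ell$. For the modified control,
\[
 \EE(|X_R^b|-1)_+^2\le(4^\ell+R)\PP(X^*\ge2^\ell)+\eta_1^2+4^K\eta_1 ,
\]
which is as small as we like if $K$ is large and $\eta_1$ is then small.

Next divide $[0,R]$ into short intervals of equal length $\tau_1$. On each of
them, replace $b$ by its time average over the preceding interval, and by zero
on the first. This keeps the bound $\beta_1$ and moves $X_R^b$ by at most
$\tau_1\sqrt{\beta_1}$ in $L^2$. Each of the finitely many averages can be
approximated in $L^2$ by a bounded Lipschitz function of the earlier increments
of $B$ along a finer grid. Taking $\tau$ to be the mesh of this grid proves the
lemma.
\end{proof}

Below $\beta_\star$ we need a certificate of infeasibility. It is essential
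for Section~\ref{sec:ledger} that the weight $w$ in the next lemma is
nondecreasing.

\begin{lemma}\label{lem:dual}
Let $0<\beta<\beta_\star$. There are $R>0$, a positive, nondecreasing,
right-continuous step function $w$ on $[-1,R]$, and a continuous function
$\psi$ on $[-1,R]\times\RR$ whose $x$-derivatives of orders $1$ to $4$ are
bounded, such that away from the jumps of $w$
\begin{equation}\label{eq:pde}
 \psi_t+\frac12\psi_{xx}+\frac{\psi_x^2}{2w(t)}=0,
\end{equation}
and
\begin{equation}\label{eq:gap}
 \psi(R,x)=0\ \text{ for }|x|\le1,\qquad
 \sup_x\psi(0,x)<-\frac\beta2\int_0^Rw(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth, even, convex function $f$ that vanishes exactly on $[-1,1]$ and
has bounded derivatives of every positive order. Since $\beta$ is not
admissible, Markov's inequality gives $R,\eta>0$ such that
\begin{equation}\label{eq:infeasible}
 \EE f(X_R^b)\ge\eta\qquad\text{whenever }\sup_{t\le R}\EE b_t^2\le\beta .
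\end{equation}
Let $k$ be large, $t_j=jR/k$ and $r=2R/k$. To each square integrable control
we attach the numbers
\[
 y_*(b)=\EE f(X_R^b),\qquad y_j(b)=\int_{t_j}^R(\EE b_t^2-\beta)\,dt\quad(0\le j<k).
\]
We claim that they cannot all be smaller than $\beta R/k$. If they were, then
$\int_t^R\EE b_s^2\,ds\le\beta(R-t+r)$ for all $t$. By the Cauchy--Schwarz
inequality, the nondecreasing function
\[
 \theta(t)=R+r-\beta^{-1/2}\int_t^R\norm{b_s}_2\,ds
\]
would satisfy $\theta(t)\ge t$. Now postpone the drift from time $t$ to time
$\theta(t)$. That is, let $b'_{\theta(t)}=\sqrt\beta\,b_t/\norm{b_t}_2$, which
defines $b'$ almost everywhere on $[\theta(0),R+r]$, and let $b'=0$ at all
other times. Then $b'$ is a control, $\norm{b'_t}_2\le\sqrt\beta$, and
$\int_0^{R+r}b'=\int_0^Rb$. Hence $\norm{X_R^{b'}-X_R^b}_2\le r\sqrt\beta$ and
$\EE f(X_R^{b'})=O(1/k)$. For large $k$ this contradicts
\eqref{eq:infeasible}, which proves the claim.

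Each of the $k+1$ numbers is a convex function of $b$. So the set of vectors
that dominate $y(b)$ for some $b$ is convex, and by the claim it misses the
open orthant in which all coordinates are below $\beta R/k$. Separating these
two sets gives multipliers $\lambda_*,\lambda_j\ge0$ with
$\inf_b(\lambda_*y_*+\sum_j\lambda_jy_j)>0$. As the $y$'s are bounded below,
we may increase the multipliers slightly to make them all positive, and then
normalize $\lambda_*=1$. Let $w(t)=2\sum_{j:\,t_j\le t}\lambda_j$ for $t\ge0$
and $w(t)=w(0)$ for $t<0$. We obtain, for every square integrable control,
\begin{equation}\label{eq:lagrange}
 \EE f(X_R^b)+\frac12\int_0^Rw(t)\,\EE b_t^2\,dt>\frac\beta2\int_0^Rw(t)\,dt .
\end{equation}

Put $\psi(R,\cdot)=-f$. Working backward, on each interval $[s,s')$ where $w$
is constant define
\[
 \psi(t,x)=w(t)\log\EE\exp\bigl(\psi(s',x+B_{s'-t})/w(t)\bigr).
\]
This solves \eqref{eq:pde}. Differentiating under the expectation shows by
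induction that the $x$-derivatives of positive order are bounded. By
Pr\'ekopa's theorem $\psi(t,\cdot)$ is concave, and it is even, so its maximum
is at $0$. For the feedback control $b_t=\psi_x(t,X_t^b)/w(t)$, It\^o's formula
shows that the left side of \eqref{eq:lagrange} equals $-\psi(0,0)$. This
proves \eqref{eq:gap}.
\end{proof}

\section{Ledgers and the first moment}\label{sec:ledger}

This section contains the main step.

\begin{proposition}\label{prop:short}
Let $0<\beta<\beta_\star$. There are $h,M_0>0$ such that the following holds
for all small $\kappa$ and $m=\lceil2NL/\beta\rceil$. With high probability,
every sequence of solutions $\sigma^0,\dots,\sigma^t$ whose consecutive terms
are within distance $hN$ satisfies $d_H(\sigma^0,\sigma^t)\le(M_0+1)N$.
\end{proposition}

Fix $\beta'\in(\beta,\beta_\star)$, and let $R,w,\psi$ be given by
Lemma~\ref{lem:dual} for $\beta'$. Constants $C$ and $O(\cdot)$ depend only on
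these choices. We choose $h\le1/4$, then $M_0$, and then $\kappa$. We write
$o(1)$ for a quantity that vanishes when $n\to\infty$ and then $\kappa\to0$.
We may assume that $hN$ is an integer, by replacing $h$ with
$\lceil hN\rceil/N$.

A \emph{signed set} is a set $T\subseteq[n]$ with a sign $\epsilon_i$ for each
$i\in T$. Its \emph{mass} and its \emph{increment} are
\[
 \mu(T)=\frac{|T|}N,\qquad\xi(T)=\frac1{\sqrt N}\sum_{i\in T}\epsilon_iG_i ,
\]
so that $\xi(T)$ has law $\mathcal N(0,\mu(T)I_m)$. Since $NL\le\beta m/2$ and
$L\to\infty$, the number of signed sets of a given mass $\mu\ge h$ is at most
\begin{equation}\label{eq:count}
 \Bigl(\frac{2en}{\mu N}\Bigr)^{\mu N}\le\exp\bigl(m\mu(\beta/2+o(1))\bigr).
\end{equation}
For a fixed $T$ we have $\PP(\norm{\xi(T)}^2\ge x\mu(T))\le(\sqrt2e^{-x/4})^m$.
By a union bound, with high probability
\begin{equation}\label{eq:norm}
 \norm{\xi(T)}^2\le C\mu(T)\qquad\text{for all signed sets with }h\le\mu(T)\le R+1 .
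\end{equation}
The \emph{score} of $T$ against a vector $v\in\RR^m$ is
\[
 \score(T,v)=\ip v{\xi(T)}-\frac{\mu(T)}2\bigl(\norm v^2+\beta'\bigr).
\]
It is the sum of the scores $\score(\{i\},v)$ of the columns in $T$. The
vectors $v$ will be produced by the \emph{tests}
$\varphi_s=\psi_x(s,\cdot)/w(s)$, where $s\in[-1,R]$ and
$N(R-s)\in\mathbb Z$, and by the zero test. There are $O(n)$ tests, and all of
them are bounded by $C$ and $C$-Lipschitz.

\subsection{Some final segment has positive score}

\begin{lemma}\label{lem:tail}
If $h$ is small enough, then for all small $\kappa$ the following holds with
high probability. Let $T_1,\dots,T_k$ be any disjoint signed sets with masses
$\mu_j\in[h,2h]$ and total mass in $[R,R+2h]$. Let $X_k$ be any point of
$[-1,1]^m$, let $s_k=R$, and define backward
\[
 X_{j-1}=X_j-\xi(T_j),\qquad s_{j-1}=s_j-\mu_j,\qquad
 v_j=\varphi_{s_{j-1}}(X_{j-1}).
\]
Then $\sum_{j=\ell}^k\score(T_j,v_j)>0$ for some $\ell$.
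\end{lemma}

\begin{proof}
Write $\xi_j=\xi(T_j)$ and $\omega(x)=\min(|x|^3,x^2)$. We first show that,
with high probability and for all choices at once,
\begin{equation}\label{eq:qv}
 \sum_j\avg\omega(\xi_j)\le C\sqrt h,\qquad
 \sum_j\avg\bigl[\psi_{xx}(s_{j-1},X_{j-1})(\xi_j^2-\mu_j)\bigr]\le C\sqrt h\log\frac1h .
\end{equation}
Let $\theta=h^{-1/2}$, and let $\zeta$ have law $\mathcal N(0,\mu)$ with
$\mu\le2h$. For small $h$ and $|a|\le\sup|\psi_{xx}|$,
\begin{equation}\label{eq:mgf}
 \EE e^{\theta\omega(\zeta)}\le1+\theta\,\EE|\zeta|^3e^{\theta\zeta^2}\le e^{C\mu},
 \qquad
 \EE e^{\theta a(\zeta^2-\mu)}\le e^{2\theta^2a^2\mu^2}\le e^{C\mu}.
\end{equation}
So for fixed signed sets, the first sum in \eqref{eq:qv} exceeds $x\sqrt h$
with probability at most $e^{m(C-x)}$. By \eqref{eq:count} there are at most
$e^{Cm}$ choices of the signed sets, and the first bound follows.

By \eqref{eq:norm} we have $\norm{X_0}\le C$. Hence the nearest point
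$\hat X_0$ of $\sqrt h\,\mathbb Z^m$ lies in a deterministic set of size
$(C/\sqrt h)^m$. Replacing each $X_j$ by
$\hat X_j=\hat X_0+\xi_1+\dots+\xi_j$ changes the second sum by at most
$C\sqrt h\sum_j(\norm{\xi_j}^2+\mu_j)\le C\sqrt h$. For fixed $\hat X_0$ and
fixed signed sets, $\xi_j$ is independent of $\xi_1,\dots,\xi_{j-1}$, which
determine $\hat X_{j-1}$. Applying \eqref{eq:mgf} conditionally, we see that
the modified sum exceeds $x\sqrt h$ with probability at most $e^{m(C-x)}$. A
union bound with $x=C\log(1/h)$ completes the proof of \eqref{eq:qv}.

Let $w_j=w(s_{j-1})$. Taylor's formula and \eqref{eq:pde} give, in each row,
\begin{align*}
 \psi(s_j,X_j)-\psi(s_{j-1},X_{j-1})
 ={}&w_j\Bigl(v_j\xi_j-\frac{\mu_j}2v_j^2\Bigr)
 +\frac12\psi_{xx}(s_{j-1},X_{j-1})(\xi_j^2-\mu_j)\\
 &+O\bigl(\omega(\xi_j)+\mu_j|\xi_j|+\mu_j^2\bigr).
\end{align*}
There is a further error $O(h)$ for the boundedly many $j$ such that $w$ jumps
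in $(s_{j-1},s_j]$. We sum over $j$ and average over the rows. Note that
$\psi(s_k,X_k)=0$, that $s_0\in[-2h,0]$, and that
$\sum_jw_j\mu_j=\int_0^Rw+O(h)$. By \eqref{eq:norm} and \eqref{eq:qv},
\[
 \sum_jw_j\score(T_j,v_j)\ge-\sup_x\psi(0,x)-\frac{\beta'}2\int_0^Rw
 -C\sqrt h\log\frac1h .
\]
By \eqref{eq:gap}, the right side is positive for small $h$. Since
$0<w_1\le\dots\le w_k$, the left side is a combination with nonnegative
coefficients of the sums $\sum_{j\ge\ell}\score(T_j,v_j)$. One of these is
therefore positive.
\end{proof}

\subsection{Solvent ledgers are short}

We now fix $h$ as in Lemma~\ref{lem:tail}. Given a solution $\sigma$, which we
call the root, give each column $i$ the sign $-\sigma_i$. Flipping the
coordinates in a set $A$ then turns $z(\sigma)$ into $z(\sigma)+\xi(A)$.

A \emph{ledger} is a sequence of \emph{entries} $(T_j,P_j,\varphi^j)$,
$1\le j\le k$. The sets $T_j$ are disjoint and have masses in $[h,2h]$, each
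$\varphi^j$ is a test, and
\begin{equation}\label{eq:past}
 P_j\subseteq T_1\cup\dots\cup T_{j-1}.
\end{equation}
The columns of $T_j$ are scored against $v_j=\varphi^j(z(\sigma)+\xi(P_j))$.
We list the columns of the ledger entry by entry, and within each entry in
decreasing order of score, breaking ties by index. The ledger is
\emph{solvent} if every initial segment of this list has total score at least
$-\lambda$, where $\lambda=\beta'(R+1)/2$. Its mass is $\sum_j\mu(T_j)$.

\begin{lemma}\label{lem:first}
There is $M_0$ such that, for all small $\kappa$, with high probability no
solution is the root of a solvent ledger of mass at least $M_0$.
\end{lemma}

\begin{proof}
After discarding entries from the end, we may assume that the mass $M$ lies in
$[M_0,M_0+2h]$. Round $z(\sigma)$ toward zero to a point $\hat z$ of
$\eta\mathbb Z^m\cap[-1,1]^m$, and let $\hat v_j=\varphi^j(\hat z+\xi(P_j))$.
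By \eqref{eq:norm}, replacing $v_j$ by $\hat v_j$ changes the score of $T_j$
by at most $C\eta\mu(T_j)/\sqrt h$. Choose $\eta\in(0,1)$, independently of
$M_0$, so that $C\eta/\sqrt h\le(\beta'-\beta)/8$. Solvency then implies
\begin{equation}\label{eq:U}
 U:=\sum_j\Bigl(\ip{\hat v_j}{\xi(T_j)}-\frac{\mu(T_j)}2\norm{\hat v_j}^2\Bigr)
 \ge-\lambda+\frac{M\beta'}2-\frac{M(\beta'-\beta)}8 .
\end{equation}
Fix $\hat z$, the signed sets $T_j$, the sets $P_j$ and the tests. By
\eqref{eq:past}, $\hat v_j$ depends only on the columns of earlier entries.
Therefore $\EE e^{mU}=1$, and $\PP(U\ge x)\le e^{-mx}$.

There are at most $(3/\eta)^m$ choices of $\hat z$. For a given $M$, by
\eqref{eq:count} there are at most $\exp(m(M\beta/2+o(1)))$ choices of the
signed sets. The sets $P_j$ can be chosen in at most $2^{M^2N/h}$ ways, which
is $e^{o(1)m}$ because $N/m\le\beta/(2L)$. The tests and the value of $M$
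contribute a factor polynomial in $n$. So the probability that \eqref{eq:U}
holds for some choice is at most
\[
 \exp\Bigl(m\Bigl[\lambda+\log\frac3\eta-\frac38M_0(\beta'-\beta)+o(1)\Bigr]\Bigr),
\]
which tends to zero if $M_0$ is large and $\kappa$ is small.
\end{proof}

\subsection{Following a path}

\begin{lemma}\label{lem:follow}
Suppose that the conclusion of Lemma~\ref{lem:tail} holds. Let
$\sigma^0,\dots,\sigma^t$ be solutions whose consecutive terms are within
distance $hN$, and let $A_t=\{i:\sigma_i^t\ne\sigma_i^0\}$. Then some solvent
ledger with root $\sigma^0$ contains all but fewer than $hN$ columns of $A_t$.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from the empty ledger. Let $\mathcal L$ be
the ledger for time $t-1$, and put $A=A_t$. The set $A\setminus\mathcal L$ of
missing columns has mass less than $2h$. If its mass is less than $h$, we keep
$\mathcal L$. So assume that its mass lies in $[h,2h)$.

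If $\mu(A)\le R+1$, we discard $\mathcal L$, split $A$ into sets with masses
in $[h,2h]$, and give each of them $P_j=\varnothing$ and the zero test. Every
column has score $-\beta'/(2N)$, so this ledger is solvent.

Now let $\mu(A)>R+1$. Call a position $c\ge0$ in the list of $\mathcal L$
\emph{legal} if the first $c$ columns consist of complete entries, followed
either by nothing or by at least $hN$ columns of the next entry. Cutting
$\mathcal L$ at a legal position leaves a solvent ledger. The two ends of the
list are legal, and consecutive legal positions are at most $hN$ apart.

We split off subsets of $A$, working from the end. The first subset is
$A\setminus\mathcal L$, and its \emph{cut} is the end of the list. Given the
latest cut $c$, the next cut is the largest legal $c'<c$ such that positions
$c'+1,\dots,c$ contain at least $hN$ columns of $A$, and these columns of $A$
form the next subset. Its mass lies in $[h,2h]$, by the spacing of the legal
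positions. We stop as soon as the total mass is at least $R$. Until then the
next cut exists, because $\mu(A)>R+1$.

Label the subsets $T_1,\dots,T_k$ in the order of the list, so that
$T_k=A\setminus\mathcal L$, and let $c_j$ be the cut of $T_j$. Then
\begin{equation}\label{eq:Pj}
 P_j:=A\setminus(T_j\cup\dots\cup T_k)
 =A\cap\{\text{first $c_j$ columns of }\mathcal L\}.
\end{equation}
Apply Lemma~\ref{lem:tail} with $X_k=z(\sigma^t)$, so that
$X_{j-1}=z(\sigma^0)+\xi(P_j)$. Let $\ell$ be the \emph{largest} index with
$\sum_{j\ge\ell}\score(T_j,v_j)>0$. All shorter final segments have
nonpositive score, and hence
\begin{equation}\label{eq:prefix}
 \sum_{j=\ell}^{\ell'}\score(T_j,v_j)>0\qquad\text{for all }\ell\le\ell'\le k .
\end{equation}

Cut $\mathcal L$ at $c_\ell$ and append the entries
$(T_j,P_j,\varphi_{s_{j-1}})$ for $j=\ell,\dots,k$. By \eqref{eq:Pj}, the new
sets are disjoint from the columns that were kept, condition \eqref{eq:past}
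holds, and the resulting ledger contains all of $A$. It remains to check
solvency. Up to position $c_\ell$ the partial sums of the scores are
unchanged. At the end of each new entry the partial sum is at least $-\lambda$
by \eqref{eq:prefix}. Inside a new entry the scores decrease, so the partial
sums are concave, and they are at least the smaller of their values at the two
ends of the entry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
If $d_H(\sigma^0,\sigma^t)>(M_0+1)N$, then Lemma~\ref{lem:follow} gives a
solvent ledger of mass greater than $M_0$. Lemma~\ref{lem:first} excludes this.
\end{proof}

\section{A Lipschitz algorithm}\label{sec:alg}

\begin{proposition}\label{prop:alg}
Let $\beta>\beta_\star$ and $\eta>0$. For all small $\kappa$, the pair
$(\kappa^2L/(2\beta),(1+\eta)\kappa)$ is Lipschitz solvable. The maps $\cA_n$
can be evaluated in polynomial time with high probability. They are invariant
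under permutations of the rows, and equivariant under permutations of the
columns inside each part of a partition of $[n]$ into sets of size
$\Omega(n)$.
\end{proposition}

In this section $m/N\to2L/\beta$. We start from $x=(1,\dots,1)$ and modify $x$
in finitely many rounds, each of which uses a new \emph{batch} $J$ of columns.
The initial vector $z(x)$ depends on a batch only through the standard Gaussian
vector $Z'=-|J|^{-1/2}\sum_{i\in J}G_i$.

We call a finite family of random vectors in $\RR^m$ \emph{convergent} if the
joint empirical law of their entries converges in probability in the
$2$-Wasserstein distance. We use the same letters for the limiting random
variables. The initial $z(x)$ and the vectors $Z'$ of all batches form a
convergent family.

\begin{lemma}\label{lem:round}
Let $J$ be an unused batch of size $\lfloor\rho n\rfloor$. Let $\mathcal V$ be
a convergent family that contains $Z'$ and a vector $d$, and that is determined
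by $Z'$ and the columns outside $J$. Let $\tau>0$ and
$p=\tau\kappa^2/(4\rho)<1/2$, and define $q$ by $\PP(\mathcal N(0,1)>q)=p$.
Suppose that
\begin{equation}\label{eq:budget}
 \norm d_2\le\tau q\sqrt{\beta/(2L)} .
\end{equation}
Then $x$ can be modified on $J$ so that $\mathcal V$ and the change $\Delta$
of $z(x)$ form a convergent family, with limit
\[
 \Delta=d+\sqrt\tau\,Y+\mathrm{err},\qquad Y=\sqrt{1-p}\,Z+\sqrt p\,Z'.
\]
Here $Z$ is standard Gaussian and independent of $\mathcal V$. Both
$\norm{\mathrm{err}}_2$ and the fraction of coordinates of $J$ outside
$\{-1,+1\}$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
Let $\bar t=\norm d_2\sqrt{2L/\beta}/\tau\in[0,q]$. Slide an interval of
Gaussian measure $p$ from the symmetric position to $[q,\infty)$. At some
point we reach an interval $I$ on which the Gaussian conditional mean is
$\bar t$. Let $\chi:\RR\to[0,1]$ be Lipschitz and equal to $\mathbf 1_I$ except
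near the endpoints of $I$. Put $u=-d/(\sqrt m\norm d_2)$, or
$u=m^{-1/2}(1,\dots,1)$ if $\norm d_2=0$, so that $|u|\to1$. With
$\bar G=|J|^{-1}\sum_{i\in J}G_i$, define for $i\in J$
\[
 t_i=u\cdot(G_i-\bar G),\qquad\chi_i=\chi(t_i),\qquad x_i=1-2\chi_i .
\]
If $\bar\chi$ is the mean of the $\chi_i$, then
\[
 \Delta=-\frac1{\sqrt N}\sum_{i\in J}\chi_i(G_i-\bar G)+\bar\chi\sqrt{|J|/N}\,Z'.
\]
The centered columns $G_i-\bar G$ are independent of $\mathcal V$. Given
$\mathcal V$, their components along $u$ determine the $\chi_i$ and are
independent of their other components. So the part of the first term that is
orthogonal to $u$ is, conditionally, a centered isotropic Gaussian vector of
variance $\sum_i(\chi_i-\bar\chi)^2/N$. The part along $u$ is
$-N^{-1/2}(\sum_i\chi_it_i)u/|u|^2$.

Let $n\to\infty$ and then $\chi\to\mathbf 1_I$. Since $p|J|/N\to\tau$, the law
of large numbers gives
\[
 \frac1N\sum_i\chi_it_i\to\tau\bar t,\qquad
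 \frac1N\sum_i(\chi_i-\bar\chi)^2\to\tau(1-p),\qquad
 \bar\chi\sqrt{|J|/N}\to\sqrt{\tau p}.
\]
By the choice of $\bar t$, we have $\norm{-\tau\bar t\sqrt N\,u-d}\to0$. This
proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
The number of rounds will not depend on $n$, every $d$ will be a Lipschitz
function of earlier vectors, and all required inequalities will be strict. We
may therefore compute with $\mathrm{err}=0$, and choose the functions $\chi$
at the end. As $p\to0$ we have $q\sim\sqrt{2\log(1/p)}$. Hence, if
$\log(1/p)\ge(\theta-o(1))L$ as $\kappa\to0$, then \eqref{eq:budget} allows
\begin{equation}\label{eq:allowed}
 \norm d_2\le\tau\bigl(\sqrt{\theta\beta}-o(1)\bigr).
\end{equation}
Put $b_0=\sqrt\beta/2$ and $\tau_0=b_0\eta^3/1000$, and write $z$ for the
current $z(x)$. There are three phases.

\emph{Contraction.} Initially $\norm z_2=1/\kappa$. Run rounds with
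$\rho=L^{-2}$, $d=-z$ and $\tau=\norm z_2/b_0$. Such a round replaces $z$ by
$\sqrt\tau\,Y$, so it replaces $b_0\norm z_2$ by its square root. Here
$p\le\kappa L^2/(4b_0)$, so \eqref{eq:allowed} applies with $\theta=1/2$.
After $\lceil\log_2L\rceil$ rounds we reach a vector $z^0$ with
$\norm{z^0}_2\le e/b_0$.

\emph{Control.} Fix $\beta_1\in(\beta_\star,\beta)$, and then $R$ so large
that $\sqrt{\beta_1}+e/(b_0R)<\sqrt\beta$. Take $k,\tau,F_j$ from
Lemma~\ref{lem:discrete} for $\beta_1$, $R$ and the tolerance $b_0\tau_0$.
None of these depends on $\kappa$. Run $k$ rounds with $\rho=L^{-2}$ and
\[
 d_j=F_j(Y_1,\dots,Y_{j-1})-z^0/k,\qquad\text{where }Y_j=\Delta_j-d_j .
\]
In the limit the $Y_j$ are independent with law $\mathcal N(0,\tau)$, because
they involve different variables $Z$ and $Z'$. Thus
$\norm{d_j}_2<\tau(\sqrt{\beta_1}+e/(b_0R))$, and \eqref{eq:allowed} applies
with $\theta=1$. At the end $z=\sum_j(Y_j+F_j)$, so that
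$\norm{(|z|-1)_+}_2<b_0\tau_0$.

\emph{Cleaning.} For $j\ge0$ let $\tau_j=8^{-j}\tau_0$,
$\rho_j=2^{-j}L^{-2}$ and $a_j=1+\eta(1-2^{-j})$. We claim that before round
$j$ of this phase
\begin{equation}\label{eq:clean}
 \norm{(|z|-a_j)_+}_2<b_0\tau_j .
\end{equation}
This holds for $j=0$. In round $j$ we use $\tau_j$ and $\rho_j$, and we choose
$d$ so that $z+d$ is the projection of $z$ onto $[-a_j,a_j]$. This is allowed
by \eqref{eq:clean} and \eqref{eq:allowed}, since
$p\le\tau_0L^2e^{-L}$ for every $j$. After the round,
\[
 (|z|-a_{j+1})_+\le\bigl(\sqrt{\tau_j}\,|Y|-\eta2^{-j-1}\bigr)_+
 \le\frac{8^{j+1}\tau_j^2Y^4}{\eta^3}.
\]
As $\norm{Y^4}_2<11$, the right side has norm below
$88\tau_0\tau_j/\eta^3<b_0\tau_{j+1}$, which proves the claim.

For small $\kappa$ the batches of all three phases fill less than half of
$[n]$, however long we clean. Given $\varepsilon$, we clean for sufficiently
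many rounds and take the $\chi$ sufficiently close to indicators. Then
\eqref{eq:lip} holds with margin $(1+\eta)\kappa$.

The algorithm consists of a bounded number of multiplications by $G$ and
$G^{\mathsf T}$ and of fixed entrywise Lipschitz maps, which we may take to be
piecewise linear. On the convex set $\{\norm G_{\mathrm{op}}\le3\sqrt n\}$,
the vectors $x$, $z$, $d$, $\sqrt m\,u$ and $(t_i)$ have Euclidean norm
$O(\sqrt n)$, and by induction over the rounds they are $O(1)$-Lipschitz in
$G$. This set contains $G$ with high probability, and we define $\cA_n$ by
first projecting onto it. The stated symmetries hold for the partition into
the batches and the unused columns.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:web}}

\subsection{Rounding}\label{sec:round}

We use the partial coloring theorem of Lovett and Meka
\cite[Theorem~4]{LM15}. Let $u_1,\dots,u_M\in\RR^s$ and $x\in[-1,1]^s$, and
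let $c_1,\dots,c_M\ge0$ satisfy $\sum_ae^{-c_a^2/16}\le s/16$. For small
$\delta>0$, a randomized algorithm with running time polynomial in $M$, $s$
and $1/\delta$ finds, with probability at least $1/10$, a point
$x'\in[-1,1]^s$ such that $|u_a\cdot(x'-x)|\le c_a|u_a|$ for all $a$, and
$|x'_i|\ge1-\delta$ for at least half of the $i$.

\begin{lemma}\label{lem:lm}
For each $\alpha$ there is $C$ such that the following holds with high
probability, where $\Gamma(s)=C\sqrt s\log(en/s)$ for $1\le s\le n$.
\begin{enumerate}
\item[(a)] If $x\in[-1,1]^n$ has at most $s$ coordinates outside $\{-1,+1\}$,
then these can be rounded in randomized polynomial time to give
$\sigma\in\Sigma_n$ with $|G(\sigma-x)|_\infty\le\Gamma(s)$.
\item[(b)] If $d_H(\sigma,\sigma')\le s$ and $s\ge\sqrt n$, then $\sigma$ and
$\sigma'$ are joined by a path of single flips along which $|G\,\cdot\,|_\infty$
is at most $\max(|G\sigma|_\infty,|G\sigma'|_\infty)+\Gamma(s)$.
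\end{enumerate}
\end{lemma}

\begin{proof}
By the chi-square tail bound and a union bound, with high probability the
restriction of any row to any $s$ columns has squared norm at most
$Cs\log(en/s)$, for every $s$. This remains true if we append any row with
entries $\pm1$. When $s$ coordinates are fractional, apply the partial coloring
theorem with $c_a^2=16\log(16(m+n)/s)$ and $\delta=n^{-2}$, and round the
nearly integral coordinates. This halves the number of fractional coordinates
and moves every row sum by $O(\sqrt s\log(en/s))$. Iterating proves (a), also
with the appended row.

For (b), let $s'=d_H(\sigma,\sigma')$. If $s'<\log^4n$, flipping in any order
moves the row sums by $O(\log^5n)$. Otherwise, round the midpoint
$(\sigma+\sigma')/2$ by (a), with $\sigma$ as the appended row. This gives a
vertex whose distances to $\sigma$ and $\sigma'$ are $s'/2+O(\sqrt{s'}\log n)$,
and hence at most $2s'/3$. Its value of $|G\,\cdot\,|_\infty$ exceeds the
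larger of the values at $\sigma$ and $\sigma'$ by $O(\sqrt{s'}\log(en/s'))$ at
most. Repeat on both halves. The errors add up to $O(\sqrt s\log(en/s))$.
\end{proof}

\begin{lemma}\label{lem:repair}
For all $\alpha,\gamma,\eta>0$ there is $\varepsilon>0$ with the following
property. Let $G'$ be a standard Gaussian $m\times n_1$ matrix with
$n_1\ge\gamma n$. With high probability, for every $v\in\RR^m$ with
$|v|^2\le\varepsilon n$ there is $x\in[-1,1]^{n_1}$ with
$|v+G'x/\sqrt n|_\infty\le\eta$.
\end{lemma}

\begin{proof}
By separation, it suffices to show that
$|G'^{\mathsf T}u|_1/\sqrt n+\eta|u|_1\ge\sqrt{\varepsilon n}$ for every unit
vector $u$. This is clear unless $u$ belongs to
$\mathcal U=\{u:|u|=1,\ |u|_1\le\sqrt{\varepsilon n}/\eta\}$. For a standard
Gaussian vector $g$ and any $t>0$,
\[
 \EE\max_{u\in\mathcal U}g\cdot u\le\frac{t\sqrt{\varepsilon n}}\eta+\EE\bigl|(|g|-t)_+\bigr|
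 \le\frac{t\sqrt{\varepsilon n}}\eta+\sqrt m\,e^{-t^2/4},
\]
where the absolute value of $g$ is taken entrywise. This is at most
$\sqrt{n_1}/4$ if $t$ is large and $\varepsilon$ is small. Gordon's min-max
inequality \cite{Gor88} then gives
\[
 \EE\min_{u\in\mathcal U}|G'^{\mathsf T}u|_1
 \ge n_1\sqrt{2/\pi}-\sqrt{n_1}\,\EE\max_{u\in\mathcal U}g\cdot u\ge n_1/2 .
\]
The minimum is a $\sqrt{n_1}$-Lipschitz function of $G'$. With high
probability it therefore exceeds $n_1/3$, which is at least
$\sqrt\varepsilon\,n$ for small $\varepsilon$.
\end{proof}

\subsection{From algorithms to paths}

\begin{proof}[Proof of Theorem~\ref{thm:web}]
Let $\eta=(\kappa-\kappa')/3$. Choose $\gamma>0$ so small that
$\alpha<(1-\gamma)\alpha'$ and $\Gamma(s)\le\eta\sqrt n$ for all
$s\le15\gamma n$. Let $\varepsilon\le\gamma$ be small in terms of $\alpha$,
$\gamma$ and $\eta$. Put $n'=\lfloor(1-\gamma)n\rfloor$ and
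$m'=\lfloor\alpha'n'\rfloor$. Let $\cA$ be a $C_0$-Lipschitz map on
$m'\times n'$ matrices that satisfies \eqref{eq:lip} with margin $\kappa'$ and
tolerance $\varepsilon$.

The \emph{influence} of a row or column is the expected conditional variance
of $\cA$ given all the other entries of a standard Gaussian input, summed over
the coordinates of $\cA$. The Jacobian of $\cA$ has rank at most $n$ and
operator norm at most $C_0$. By the Gaussian Poincar\'e inequality, the
influences of the rows add up to at most $C_0^2n$, and so do those of the
columns. Call a row or column \emph{heavy} if its influence exceeds
$\gamma n$. There are at most $C_0^2/\gamma$ of each kind.

Write $G=(G^0,G')$, where $G^0$ has $n'-\lceil C_0^2/\gamma\rceil$ columns.
Then $G'$ has between $\gamma n$ and $2\gamma n$ columns. Embed $G^0$ as a
block of a standard Gaussian $m'\times n'$ matrix $H_0$, avoiding the heavy
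rows and columns. Divide the rows of the block, and then its columns, into a
bounded number $k$ of groups in all. We require that each group has total
influence at most $2\gamma n$, and that each group of columns has at most
$\gamma n$ members. Obtain $H_j$ from $H_{j-1}$ by negating the entries of the
block that lie in the $j$th group. Every $H_j$ is standard Gaussian, and its
block is $D_jG^0E_j$ for diagonal sign matrices $D_j$ and $E_j$. Moreover,
$H_k=H_0$ and $E_k=-I$.

The matrices $H_j$ and $H_{j-1}$ agree outside one group. Comparing both
outputs with their common conditional mean and using the Efron--Stein
inequality, we get $\EE|\cA(H_j)-\cA(H_{j-1})|^2\le8\gamma n$. The distance
$|\cA(H_j)-\cA(H_{j-1})|$ is a $2C_0$-Lipschitz function of $H_0$, so it is at
most $3\sqrt{\gamma n}$ with high probability.

Let $x^j$ be the restriction of $\cA(H_j)$ to the columns of the block,
multiplied by $E_j$. Then $x^k=-x^0$ and $|x^j-x^{j-1}|\le5\sqrt{\gamma n}$.
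Round each coordinate of $x^j$ to a nearest sign to obtain $y^j$, choosing
$y^k=-y^0$. By \eqref{eq:lip}, with high probability
$|y^j-x^j|^2\le\varepsilon n$ for all $j$, and so
$d_H(y^j,y^{j-1})\le13\gamma n$.

Up to the signs $D_j$, the vector $G^0x^j$ consists of entries of
$H_j\cA(H_j)$, minus the contribution of the boundedly many columns outside the
block. That contribution has Euclidean norm $O(\sqrt n)$. Using \eqref{eq:lip}
and $\norm G_{\mathrm{op}}\le(2+\sqrt\alpha)\sqrt n$, we find that
$G^0y^j/\sqrt n$ is within Euclidean distance $C\sqrt{\varepsilon n}$ of
$[-\kappa',\kappa']^m$, where $C$ depends only on $\alpha$. By
Lemmas~\ref{lem:repair} and~\ref{lem:lm}(a), we can extend $y^j$ to a vertex
$\sigma^j\in\Sigma_n$ with $|G\sigma^j|_\infty\le(\kappa'+2\eta)\sqrt n$. We
take $\sigma^k=-\sigma^0$. Since $d_H(\sigma^j,\sigma^{j-1})\le15\gamma n$,
Lemma~\ref{lem:lm}(b) joins consecutive vertices by paths on which
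$|G\,\cdot\,|_\infty\le(\kappa'+3\eta)\sqrt n=\kappa\sqrt n$. Hence $\sigma^0$
and $-\sigma^0$ lie in the same cluster.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), choose $\beta>\beta_\star$ and $\eta>0$ with $c\beta(1+2\eta)^2<1$.
Apply Proposition~\ref{prop:alg} with $\kappa_1=\kappa/(1+2\eta)$ in place of
$\kappa$. It shows that $(\alpha',\kappa')$ is Lipschitz solvable, where
\[
 \alpha'=\frac{\kappa_1^2\log(2/\kappa_1)}\beta>c\kappa^2\log\frac1\kappa\ge\alpha,
 \qquad\kappa'=(1+\eta)\kappa_1<\kappa .
\]
Padding $G$ with independent rows shows that $(\alpha,\kappa)$ is Lipschitz
solvable. By the symmetries in Proposition~\ref{prop:alg}, every row and column
has influence $O(1)$, so none is heavy and the block in the proof of
Theorem~\ref{thm:web} can be placed anywhere. The solution $\sigma^0$ of that
proof is then computed by one evaluation of $\cA$, one linear program, and
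Lemma~\ref{lem:lm}(a). Its cluster contains $-\sigma^0$.

For (ii), choose $\beta\in(1/c,\beta_\star)$. For small $\kappa$ and large $n$
we have $\lfloor\alpha n\rfloor\ge\lceil2NL/\beta\rceil$. Deleting rows only
enlarges $S(G)$, so Proposition~\ref{prop:short} gives the bound on sequences
of solutions, with $\delta=h/4$ and $D=(M_0+1)/4$.

Finally, choose $c'\in(1/\beta_\star,c)$ and $\eta>0$ with
$c(1-\eta)\ge c'(1+\eta)^2$. If $(\alpha,\kappa)$ were Lipschitz solvable, then
Theorem~\ref{thm:web} would give a cluster of diameter $n$ at margin
$\kappa_2=(1+\eta)\kappa$ and density
$(1-\eta)\alpha\ge c'\kappa_2^2\log(1/\kappa_2)$. For small $\kappa$, this
contradicts the bound just proved, applied with $c'$.
\end{proof}

\section*{Statement of AI use}

This paper, including its proofs, was produced by the AI system Claude, with
\cite{GL26} as the starting point. It has not been checked by a human referee.

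\end{document}
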